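\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\mathrm{conv}}

\begin{document}

\title[Convex-transitivity and symmetric orthogonality]
{A short proof of Talponen's convex-transitive characterization of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talponen proved that a real convex-transitive Banach space with a weakly locally uniformly rotund point and a bicontractive projection of rank one is isometrically a Hilbert space. We obtain this theorem by checking directly that Birkhoff orthogonality is symmetric. No separable reduction, smooth points or averages of operators are needed. The same two lemmas give his companion characterizations in terms of big points and of weakly exposed points.
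\end{abstract}

\maketitle

\section{Introduction}

Behind the results discussed here is the \emph{Banach--Mazur rotation problem} \cite[p.~242]{Ba}, which is surveyed in \cite{BR,CFR}:

\medskip
\noindent$(\mathbf{Q}_{\mathrm{BM}})$ \textit{If the surjective linear isometries of a separable Banach space act transitively on its unit sphere, must the norm come from an inner product?}
\medskip

Let $X$ be a real Banach space with closed unit ball $B_X$ and unit sphere $S_X$, and let $\G$ be its group of surjective linear isometries, or \emph{rotations}. A \emph{big point} is a unit vector $x$ whose orbit satisfies $\overline{\conv}\,\G(x)=B_X$. The space is \emph{convex-transitive} if all unit vectors are big points, and \emph{almost transitive} if their orbits are dense in $S_X$. An almost transitive space is known to be a Hilbert space under either of the following assumptions:
\begin{enumerate}
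\item some reflection in a hyperplane is an isometry (Skorik and Zaidenberg \cite{SZ});
\item some hyperplane is $1$-complemented (Randrianantoanina \cite{Ra}).
\end{enumerate}
The second assumption is the weaker one, and it led to this question in \cite{Ra}:

\medskip
\noindent$(\mathbf{Q}_{\mathrm{R}})$ \textit{Does a $1$-complemented hyperplane still suffice when the space is only convex-transitive?}
\medskip

Talponen \cite{Ta} gave several partial answers. The principal one is \cite[Theorem~5.3]{Ta}, which is Theorem~\ref{main} below:

\medskip
\noindent\textit{A convex-transitive space having an $\omega$-LUR point and a bicontractive projection of rank one is isometrically a Hilbert space.}
\medskip

His proof passes to a separable convex-transitive subspace by a back-and-forth recursion, so that Mazur's theorem supplies a dense set of smooth points. At each smooth point he builds a projection as a limit of convex combinations of rotated copies of the given one. The \v{S}mulyan lemma makes the functionals in these combinations converge, and a closure argument deals with the remaining points.

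Our proof keeps track of a sign instead. If $f\otimes u$ is bicontractive, $k$ is a support functional of $y$ and $T$ is a rotation, then $k(Tu)$ and $f(T^{-1}y)$ cannot have opposite signs. We choose $T$ so that the first number is negative while $f\circ T^{-1}$ almost norms a prescribed unit vector $b$. This bounds $\|b-ty\|$ from below for $t\geq0$, and the symmetry of Birkhoff orthogonality follows. The functionals $f\circ T^{-1}$ do not have to converge, so smoothness and separability play no role. Like \cite{Ra} and \cite{Ta}, we finish with a classical characterization of inner product spaces; see Remark~\ref{same}.

Several ingredients are borrowed. The sign rule is the numerical positivity of Flinn pairs, see \cite{KR} and \cite[Proposition~2.1]{Ra}. The limit argument in Theorem~\ref{main} adapts the proof that the set of Flinn elements is closed \cite[Proposition~3.1]{KR}. Perturbing a support functional, as in Lemma~\ref{tilt}, is a standard device in convexity. The ways of extracting weak convergence from the geometric hypotheses, notably through $\|Tx+b\|=\|x+T^{-1}b\|$, come from \cite{Ta}. Our contribution is the observation that Lemmas~\ref{tilt} and~\ref{criterion} can replace all the machinery of \cite[Section~2]{Ta}.

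In a related direction, Wu \cite{Wu} has recently used approximate Birkhoff orthogonality to treat projections of finite codimension in asymptotically transitive spaces. He also refers to a preprint on convex-transitive spaces with a nontrivial rotation that fixes a subspace of finite codimension pointwise. Neither asymptotic transitivity nor such a rotation is assumed here.

Section~2 contains the two lemmas. We apply them to big points in Section~3 and to convex-transitive spaces in Section~4, recovering Theorems~3.2, 5.1 and~5.3 of \cite{Ta}. The three applications are independent, so the reader may go from Section~2 straight to Theorem~\ref{main}. No result of \cite{Ta} is used.

\subsection{Preliminaries}

For $y\in S_X$ let $J(y)=\{k\in S_{X^*}: k(y)=1\}$ be the set of support functionals of $y$. A point $x\in S_X$ is \emph{$\omega$-LUR} if every sequence $(x_n)\subset B_X$ with $\|x+x_n\|\to2$ converges weakly to $x$. The dual $X^*$ is \emph{$\omega^*$-LUR} if every point of $S_{X^*}$ has the corresponding property for weak-star convergence. A point $x\in S_X$ is \emph{weakly exposed} by $g\in J(x)$ if every sequence $(x_n)\subset B_X$ with $g(x_n)\to1$ converges weakly to $x$.

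A projection $P$ is \emph{bicontractive} if $\|P\|\leq1$ and $\|I-P\|\leq1$. When it has rank one we write it as $f\otimes u\colon z\mapsto f(z)u$, always with $u\in S_X$ and $f\in J(u)$.

A functional has the same supremum on a set as on its closed convex hull. Hence every big point $z$ satisfies
\begin{equation}\label{big}
\sup_{T\in\G}g(Tz)=\|g\|\qquad\text{for all } g\in X^*.
\end{equation}

A vector $y$ is \emph{Birkhoff orthogonal} to $b$, written $y\perp b$, if $\|y+tb\|\geq\|y\|$ for all $t\in\R$. We use the following classical theorem \cite[Theorem~1]{Ja}; see also \cite{Da}.

\begin{theorem}[James, Day]\label{james}
Let $X$ be a real normed space with $\dim X\geq3$. If $y\perp b$ implies $b\perp y$ for all $y,b\in X$, then the norm is induced by an inner product.
\end{theorem}

Dimension one is trivial, and in dimension two we use a well-known fact.

\begin{lemma}\label{plane}
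If $X$ is a non-Euclidean plane with a big point $u$, then $B_X$ is a polygon and $u$ is one of its vertices.
\end{lemma}

\begin{proof}
Averaging an inner product over the compact group $\G$ identifies $\G$ with a closed subgroup of $O(2)$. As $X$ is not Euclidean, $\G$ does not contain $SO(2)$, so it is finite. Thus $B_X=\conv\,\G(u)$ is a polygon. Some $Tu$ is a vertex, and hence so is $u$.
\end{proof}

\section{Machinery}

The first lemma produces rotations with a prescribed sign.

\begin{lemma}\label{tilt}
Let $u$ be a big point, $b\in S_X$ and $g\in J(b)$. If $k\in S_{X^*}$ and $k(b)<0$, then there are $T_n\in\G$ such that $k(T_nu)<0$ and $g(T_nu)\to1$. In particular, $\|u+T_n^{-1}b\|\to2$.
\end{lemma}

\begin{proof}
The functional $g-\frac1nk$ exceeds $1$ at $b$. By \eqref{big} there is $T_n\in\G$ with
\[
g(T_nu)-\tfrac1n\,k(T_nu)>1 .
\]
Since $g(T_nu)\leq1$, we have $k(T_nu)<0$. Since $k(T_nu)\geq-1$, we have $g(T_nu)>1-\frac1n$. Finally, $2\geq\|u+T_n^{-1}b\|=\|T_nu+b\|\geq g(T_nu)+1\to2$.
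\end{proof}

The second lemma turns such rotations into symmetry of orthogonality.

\begin{lemma}\label{criterion}
Let $\dim X\geq3$, let $P=f\otimes u$ be a bicontractive projection, and let $D$ be norm dense in $S_X$. Suppose that for all $b\in D$ and $k\in S_{X^*}$ with $k(b)<0$ there are $T_n\in\G$ such that
\begin{equation}\label{hyp}
k(T_nu)<0\quad\text{and}\quad f(T_n^{-1}b)\to1 .
\end{equation}
Then $X$ is a Hilbert space.
\end{lemma}

\begin{proof}
Fix $y\in S_X$ and $k\in J(y)$. Let $b\in D$ satisfy $k(b)<0$, and take $T_n$ as in \eqref{hyp}. Since $I-P$ is a contraction,
\[
1\geq k\bigl(T_n(I-P)T_n^{-1}y\bigr)=1-f(T_n^{-1}y)\,k(T_nu),
\]
so $f(T_n^{-1}y)\leq0$. For $t\geq0$ it follows that
\[
\|b-ty\|\geq f\bigl(T_n^{-1}(b-ty)\bigr)\geq f(T_n^{-1}b)\longrightarrow1=\|b\| .
\]
By homogeneity and density, $\|b-ty\|\geq\|b\|$ holds for all $t\geq0$ and all $b\in X$ with $k(b)\leq0$. Applying this to $b$ and $-b$, we get
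\begin{equation}\label{orth}
b\perp y\qquad\text{whenever } y\in S_X,\ k\in J(y),\ k(b)=0 .
\end{equation}
If now $y\in S_X$ and $y\perp b$, the Hahn--Banach theorem gives $k\in J(y)$ with $k(b)=0$, and so $b\perp y$. Thus Theorem~\ref{james} applies.
\end{proof}

\begin{remark}\label{same}
Statement \eqref{orth} says that $\|I-k\otimes y\|\leq1$ for all $y\in S_X$ and $k\in J(y)$. In particular, every line through the origin is the kernel of a contractive projection. This is exactly the criterion with which the proofs in \cite{Ra} and \cite{Ta} end (see \cite[p.~108]{Am}), and it could be quoted in place of Theorem~\ref{james}.
\end{remark}

\section{Big points}

\begin{theorem}[{\cite[Theorem~3.2]{Ta}}]\label{bigpoint}
Let $f\otimes u$ be a bicontractive projection on $X$, where $u$ is a big point. Then $X$ is a Hilbert space in each of the following cases:
\begin{enumerate}
\item[(a)] $f(x_n)\to1$ whenever $(x_n)\subset B_X$ and $\|u+x_n\|\to2$;
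\item[(b)] $X^*$ is $\omega^*$-LUR.
\end{enumerate}
\end{theorem}

\begin{proof}
A polygon with vertex $u$ violates (a), since $f$ cannot equal $1$ on both edges at $u$. It violates (b) because its dual ball is a polygon too. By Lemma~\ref{plane} we may therefore assume $\dim X\geq3$.

Let $b\in S_X$ and $k\in S_{X^*}$ satisfy $k(b)<0$. Pick $g\in J(b)$ and take $T_n$ from Lemma~\ref{tilt}. In case (a) we have $f(T_n^{-1}b)\to1$ at once. In case (b),
\[
\|g+f\circ T_n^{-1}\|\geq g(T_nu)+f(u)\to2,
\]
so $f\circ T_n^{-1}\to g$ weak-star, and again $f(T_n^{-1}b)\to1$. Apply Lemma~\ref{criterion} with $D=S_X$.
\end{proof}

\section{Convex-transitive spaces}

\begin{theorem}[{\cite[Theorem~5.1]{Ta}}]\label{exposed}
Let $f\otimes u$ be a bicontractive projection on a convex-transitive space $X$. Suppose that
\begin{enumerate}
\item[(i)] the weakly exposed points are norm dense in $S_X$;
\item[(ii)] the set-valued map $v\mapsto\{\varphi(u):\varphi\in J(v)\}$ is upper semicontinuous at $u$ for the weak topology of $S_X$.
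\end{enumerate}
Then $X$ is a Hilbert space.
\end{theorem}

\begin{proof}
A polygon violates (i), so by Lemma~\ref{plane} we may assume $\dim X\geq3$. The map in (ii) takes the value $\{1\}$ at $u$. Hence $u$ has relatively weakly open neighbourhoods $W_n\subset S_X$ such that
\[
f(v)>1-\tfrac1n\quad\text{and}\quad\varphi(u)>1-\tfrac1n\qquad\text{for } v\in W_n,\ \varphi\in J(v).
\]
Let $b$ be weakly exposed by $g$, and let $k\in S_{X^*}$ satisfy $k(b)<0$. By (i), $W_n$ contains a weakly exposed point. By \eqref{big}, applied to its exposing functional, that point is a weak limit of points of $\G(b)$. So there is $T_n\in\G$ with $T_n^{-1}b\in W_n$, and then $f(T_n^{-1}b)\to1$. Since $g\circ T_n\in J(T_n^{-1}b)$, also $g(T_nu)\to1$. Thus $T_nu\to b$ weakly, and $k(T_nu)<0$ for large $n$. Apply Lemma~\ref{criterion}, with $D$ the set of weakly exposed points.
\end{proof}

In the main theorem the rotund point need not lie in the range of the projection. We therefore begin by moving the projection to that point.

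\begin{theorem}[{\cite[Theorem~5.3]{Ta}}]\label{main}
If a real convex-transitive Banach space $X$ has an $\omega$-LUR point $x\in S_X$ and a bicontractive projection $P$ of rank one, then $X$ is isometrically a Hilbert space.
\end{theorem}

\begin{proof}
A polygon has no $\omega$-LUR point, so by Lemma~\ref{plane} we may assume $\dim X\geq3$.

Write $P=f\otimes u$. By \eqref{big} there are $R_n\in\G$ with $f(R_n^{-1}x)\to1$. Then $\|x+R_nu\|\geq f(R_n^{-1}x+u)\to2$, so $R_nu\to x$ weakly. Let $h$ be a weak-star cluster point of $(f\circ R_n^{-1})$; then $h\in J(x)$. For $z\in X$ the vectors
\[
R_n(I-P)R_n^{-1}z=z-f(R_n^{-1}z)\,R_nu
\]
have norm at most $\|z\|$, and a subsequence of them converges weakly to $z-h(z)x$. Hence $\|z-h(z)x\|\leq\|z\|$, and $h\otimes x$ is a bicontractive projection.

Let $b\in S_X$ and $k\in S_{X^*}$ satisfy $k(b)<0$. Lemma~\ref{tilt}, applied to the big point $x$, gives $T_n\in\G$ with $k(T_nx)<0$ and $\|x+T_n^{-1}b\|\to2$. Since $x$ is $\omega$-LUR, $h(T_n^{-1}b)\to h(x)=1$. Lemma~\ref{criterion}, applied to $h\otimes x$ with $D=S_X$, completes the proof.
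\end{proof}

\end{document}
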